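\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newcommand{\B}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\met}{\mathsf{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

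\title{The Diameter Function Has Superexponentially Many Local Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We investigate the local minimizers of the diameter among closed hyperbolic surfaces of genus \(g\).
    We characterize them by a first-order condition at the diameter pairs,
    and prove that each of them is strict and has diameter less than \(\sqrt{8 \pi (g - 1)}\).
    We then construct local minimizers at every scale from \(\log g \, (\log \log g)^5\) to \(c \sqrt{g}\).
    The order \(\sqrt{g}\) is therefore sharp,
    and the examples fill the whole possible range apart from a power of \(\log \log g\) at its lower end.
    For a set of genera meeting every large dyadic interval,
    the construction gives \(g^{c g}\) pairwise nonisometric local minimizers with one and the same diameter.
    The surfaces are branched coverings of a large square torus in which every diameter pair is joined by exactly five minimizing segments.
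\end{abstract}

\maketitle

\section{Introduction}

Let \(\T_g\) be the Teichm\"uller space of marked closed oriented hyperbolic surfaces of genus \(g \ge 2\).
For \(X \in \T_g\) with distance function \(d_X\), put
\[
    \diam(X) \coloneqq \max_{p, q \in X} d_X(p, q).
\]
A pair \(P = \{p, q\}\) attaining this maximum is a diameter pair,
and \(\calL(X)\) denotes the set of these pairs.
We call \(X\) a local minimizer if \(\diam \ge \diam(X)\) on a neighborhood of \(X\) in \(\T_g\).

We identify \(T_X \T_g\) with the space of self-adjoint trace-free endomorphism fields \(V\) on \(X\) satisfying the Codazzi equation \((\nabla_Y V) Z = (\nabla_Z V) Y\).
Equivalently, \(\langle V \cdot, \cdot \rangle\) is the real part of a holomorphic quadratic differential.
For a minimizing segment \(a\) from \(p\) to \(q\) with unit tangent field \(T\), put
\[
    \lambda_a(V) \coloneqq \int_a \langle V T, T \rangle \, ds,
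    \qquad
    \bb_a \coloneqq (- T(p), T(q)) \in T_p X \oplus T_q X.
\]
For \(P \in \calL(X)\), let \(\B(P)\) be the set of probability measures \(\mu\) on the minimizing segments from \(p\) to \(q\) such that \(\sum_a \mu_a \bb_a = 0\).
We write \(\lambda_\mu \coloneqq \sum_a \mu_a \lambda_a\).

Comparison of areas gives \(\diam(X) > \log g\),
and Bavard \cite{Bavard} improved the additive constant.
Budzinski--Curien--Petri \cite{BCP} proved that the least diameter in genus \(g\) is asymptotic to \(\log g\),
and Mathien--Petri \cite{MP} bounded it by \(\log g + 25 \log \log g + O(1)\).
The local theory is more recent.
Irmer--Saha \cite{IS} studied the diameter from the viewpoint of topological Morse theory and obtained critical points from highly symmetric surfaces.
Matsuda--Yamazaki \cite{MY} computed its first variation,
gave a condition under which a surface is not a local minimizer,
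and verified that condition for the Bolza surface.
Thus symmetry alone does not produce local minimizers,
and we know of no earlier proof that there are any besides the global ones.
Related invariants behave in opposite ways.
Every local maximum of the maximal injectivity radius is global by Gendulphe \cite{Gendulphe},
whereas Fortier Bourque--Rafi \cite{FBR} found superexponentially many local maxima of the systole along a sequence of genera.

This paper addresses three questions:
which surfaces are local minimizers of the diameter,
how large their diameters can be,
and how numerous they are.
Our main result is the following existence theorem.

\begin{thm}\label{thm:main}
    There are constants \(c, G_0 > 0\) with the following property.
    Suppose that \(G \ge G_0\) and
    \[
        \log G \, (\log \log G)^5 \le L \le c \sqrt{G}.
    \]
    Then there are a genus \(g \in [G, 2 G]\) and a number \(D \in [L, 2 L]\) such that \(\T_g\) contains at least
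    \[
        \left(g / D^2\right)^{g / 1000}
    \]
    pairwise nonisometric strict local minimizers of diameter \(D\).
\end{thm}

At the lower end of the range the number of examples is \(g^{(1 - o(1)) g / 1000}\).
The next theorem shows that the upper end cannot be raised by more than a constant factor.

\begin{thm}\label{thm:bound}
    Every local minimizer \(X \in \T_g\) satisfies \(\diam(X) < \sqrt{8 \pi (g - 1)}\).
\end{thm}

\begin{cor}\label{cor:retract}
    If \(D \ge \sqrt{8 \pi (g - 1)}\),
    then \(\T_g\) deformation retracts onto \(\{\diam \le D\}\),
    equivariantly under the mapping class group.
    On the other hand, for infinitely many \(g\) there is \(D \ge c \sqrt{g / 2}\) such that this sublevel set is disconnected.
\end{cor}

Both theorems use a complete criterion for local minimality.
It is analogous to the criterion of Barnes--Dickson \cite{BD} for lattice coverings.

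\begin{thm}\label{thm:criterion}
    For \(X \in \T_g\), the following conditions are equivalent.
    \begin{enumerate}
        \item The surface \(X\) is a local minimizer.
        \item For every choice of measures \(\mu_P \in \B(P)\), \(P \in \calL(X)\), the convex hull of the functionals \(\lambda_{\mu_P}\) contains \(0\).
        \item In a smooth chart \(V \mapsto X_V\) centered at \(X\), we have \(\diam(X_V) \ge \diam(X) + c_X \|V\|^2\) for some \(c_X > 0\) and all small \(V\).
    \end{enumerate}
\end{thm}

The obstruction in \cite{MY} is the case in which each \(\lambda_{\mu_P}\) is half the differential of the length of a curve in a fixed pants decomposition.
Our results leave open the identity of the global minimizers,
as well as whether Theorem \ref{thm:main} holds in every large genus and down to \(L \asymp \log G\).

Sections \ref{sec:second} and \ref{sec:bound} prove Theorems \ref{thm:criterion} and \ref{thm:bound}.
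Sections \ref{sec:torus} and \ref{sec:coverings} construct the surfaces of Theorem \ref{thm:main},
and Section \ref{sec:application} determines their diameter pairs and applies the criterion.

\section{Second Variations at Diameter Pairs}\label{sec:second}

In this section and the next, \(X \in \T_g\) has metric \(\met = \langle \cdot, \cdot \rangle\) and diameter \(D\).
For small \(V \in T_X \T_g\), let \(\met_V\) be the hyperbolic metric conformal to \(\langle (I + V) \cdot, (I + V) \cdot \rangle\),
and let \(X_V\) be the resulting point of \(\T_g\).
The map \(V \mapsto X_V\) is the usual chart given by harmonic Beltrami differentials.

We use the following results of \cite[Proposition 2.2, Lemmas 2.3 and 2.4]{MY}.
The last formula is derived at the end of \cite[Section 3]{MY},
by an argument valid for any curve.

\begin{prp}[Matsuda--Yamazaki]\label{prp:MY}
    The set \(\calL(X)\) is finite.
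    Each \(P = \{p, q\} \in \calL(X)\) is joined by finitely many minimizing segments \(a\),
    and there is \(\kappa_P > 0\) with \(\min_a \langle \bb_a, \zeta \rangle \le - \kappa_P \|\zeta\|\) for all \(\zeta \in T_p X \oplus T_q X\).
    Moreover,
    \[
        \Phi_P(V) \coloneqq \max_\zeta \min_a (\lambda_a(V) + \langle \bb_a, \zeta \rangle) = \min_{\mu \in \B(P)} \lambda_\mu(V).
    \]
    Along a smooth curve leaving \(X\) with velocity \(V\),
    the right derivative of the diameter is \(\max_P \Phi_P(V)\).
\end{prp}

The next lemma is a form, for segments, of Wolpert's convexity of length functions \cite{Wolpert};
see also \cite{KT} for weighted graphs.
What matters here is that one motion of the endpoints makes all the segments strictly convex at once.

\begin{lem}\label{lem:second}
    Let \(\|V\| = 1\), let \(a\) be a minimizing segment joining a diameter pair \(\{p, q\}\),
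    and let \(\zeta = (\xi, \eta) \in T_p X \oplus T_q X\).
    Let \(L_a(t)\) be the length of the \(\met_{t V}\)-geodesic near \(a\) with endpoints
    \[
        p_t = \exp_p(t \xi - t^2 V \xi), \qquad q_t = \exp_q(t \eta - t^2 V \eta).
    \]
    There is \(c_0 > 0\), depending only on \(X\), such that
    \[
        L_a(t) \ge D + t (\lambda_a(V) + \langle \bb_a, \zeta \rangle) + c_0 t^2 - O(|t|^3),
    \]
    uniformly in \(V\) and in bounded \(\zeta\).
\end{lem}

\begin{proof}
    By the Codazzi equation, the metric \(\hat{\met}_t = \langle (I + t V) \cdot, (I + t V) \cdot \rangle\) has Levi-Civita connection \((I + t V)^{- 1} \nabla (I + t V)\).
    Its curvature is therefore \(- 1 / (1 + t^2 \det V)\).
    Write \(\met_{t V} = e^{2 u_t} \hat{\met}_t\).
    Expanding the equation
    \[
        \Delta_{\hat{\met}_t} u_t = e^{2 u_t} - (1 + t^2 \det V)^{- 1}
    \]
    gives \(u_t = t^2 u + O(|t|^3)\) with \((2 - \Delta) u = - \det V\).
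    The right-hand side is nonnegative and not identically zero,
    so \(u > 0\) by the maximum principle.
    By compactness, \(u \ge c_0 / D\) for some \(c_0 > 0\) independent of the unit vector \(V\).

    Parametrize the geodesic defining \(L_a(t)\) with constant speed as \(\gamma(t, s)\), \(0 \le s \le D\).
    Put \(Y = (I + t V) \partial_s \gamma\) and \(W = \partial_t \gamma|_{t = 0}\),
    so that \(L_a(t) = \int_0^D e^{u_t} |Y| \, ds\).
    At \(t = 0\) we have \(Y = T\), \(\nabla_t Y = V T + \nabla_s W\), and
    \begin{align*}
        \nabla_t^2 Y &= \nabla_s \nabla_t \partial_t \gamma + R(W, T) W + 2 (\nabla_W V) T + 2 V \nabla_s W\\
                     &= \nabla_s (\nabla_t \partial_t \gamma + 2 V W) + R(W, T) W,
    \end{align*}
    where the second equality uses the Codazzi equation.
    The formula for \(\nabla_t Y\) gives \(L_a'(0) = \lambda_a(V) + \langle \bb_a, \zeta \rangle\).
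    The field \(\nabla_t \partial_t \gamma + 2 V W\) vanishes at both endpoints by the choice of \(p_t\) and \(q_t\).
    Since \(\partial_t^2 |Y| \ge \langle \nabla_t^2 Y, T \rangle\) at \(t = 0\), we obtain
    \[
        L_a''(0) \ge \int_0^D (2 u + |W|^2 - \langle W, T \rangle^2) \, ds \ge 2 c_0.
    \]
    The length depends smoothly on \((t, V, \zeta)\),
    so the Taylor remainder is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
    Finitely many linear functionals have \(0\) in their convex hull if and only if no vector makes all of them negative.
    By Proposition \ref{prp:MY}, condition (2) is therefore equivalent to
    \begin{equation}\label{eq:first-order}
        \max_P \Phi_P(V) \ge 0 \qquad \text{for every } V \in T_X \T_g,
    \end{equation}
    and (1) implies \eqref{eq:first-order}.
    Clearly (3) implies (1).

    Assume \eqref{eq:first-order}, and let \(\|V\| = 1\).
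    Choose \(P\) and \(\zeta\) such that \(\lambda_a(V) + \langle \bb_a, \zeta \rangle \ge 0\) for every minimizing segment \(a\) of \(P\).
    Then \(\kappa_P \|\zeta\| \le \max_a \lambda_a(V)\),
    so \(\zeta\) is bounded independently of \(V\).
    The lengths of the other geodesic segments joining \(P\) exceed \(D\) by a fixed amount.
    Thus, for \(t > 0\) small independently of \(V\),
    \[
        \diam(X_{t V}) \ge d_{X_{t V}}(p_t, q_t) = \min_a L_a(t) \ge D + \frac{c_0}{2} t^2
    \]
    by Lemma \ref{lem:second}.
    This is (3).
\end{proof}

\section{The Diameter of a Stationary Surface}\label{sec:bound}

\begin{dfn}
    The surface \(X\) is stationary if \(0\) lies in the convex hull of the compact set
    \[
        \mathcal{C}(X) \coloneqq \{\lambda_\mu \mid P \in \calL(X),\ \mu \in \B(P)\}.
    \]
\end{dfn}

Suppose that \(X\) is stationary.
Since each \(\B(P)\) is convex,
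there are a probability vector \((\theta_P)\) and measures \(\mu_P \in \B(P)\) with \(\sum_P \theta_P \lambda_{\mu_P} = 0\).
Give a minimizing segment \(a\) of \(P\) the weight \(w_a = \theta_P \mu_{P, a}\).
Then \(\sum_a w_a = 1\) and \(\sum_a w_a \lambda_a = 0\).
Let \(ds_a\) be length measure on \(a\), and let \(n_a\) be a unit normal field along \(a\).
Define \(\phi\) by
\begin{equation}\label{eq:phi}
    (2 - \Delta) \phi = \sum_a w_a \, ds_a.
\end{equation}
The Green kernel has only a logarithmic singularity, so \(\phi\) is continuous.

Up to sign, \(\phi\) will be the support function of a convex polyhedral surface in Minkowski space.
Lam \cite{Lam} relates such surfaces to graphs minimizing energy over Teichm\"uller space,
and the estimate \eqref{eq:minkowski} below is an instance of the reversed Minkowski inequality studied by Fillastre \cite{Fillastre}.
We give direct proofs of what we need.

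\begin{lem}\label{lem:airy}
    As distributions, \(\phi \, \met - \Hess \phi = \sum_a w_a \, n_a \otimes n_a \, ds_a\).
\end{lem}

\begin{proof}
    Apply the operator \(S \mapsto \dv S - d (\tr S)\) to both sides.
    It annihilates the left-hand side,
    since \(\dv \Hess \phi = d \Delta \phi - d \phi\) in curvature \(- 1\).
    On the right-hand side it gives \(- \dv \sum_a w_a \, T \otimes T \, ds_a\).
    This is a sum of point masses at the endpoints of the segments,
    and they cancel because \(\mu_P \in \B(P)\).
    The two sides have the same trace by \eqref{eq:phi}.
    Their difference is thus trace-free and divergence-free,
    and by Weyl's lemma it is a smooth element of \(T_X \T_g\).

    Every \(V \in T_X \T_g\) pairs to zero with the left-hand side, by integration by parts.
    Its pairing with the right-hand side is \(- \sum_a w_a \lambda_a(V) = 0\).
    Hence the difference is orthogonal to itself.
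\end{proof}

\begin{prp}\label{prp:stationary}
    If \(X\) is stationary, then \(D^2 < 8 \pi (g - 1)\).
\end{prp}

\begin{proof}
    Regard the union of the segments as a finite graph whose vertices are the endpoints and crossings.
    The weight of an edge is the total weight of the segments containing it.
    Off the graph we have \(\Hess \phi = \phi \, \met\),
    so \(\phi\) is locally the restriction of a linear function in the hyperboloid model.
    In particular, it is smooth up to the boundary in each sector at a vertex.
    By Lemma \ref{lem:airy}, its gradient jumps across an edge by a normal vector whose length is the weight of the edge.
    At a vertex \(x\), the limiting gradients in successive sectors therefore form a closed polygon \(Q_x \subset T_x X\),
    with sides perpendicular to the edges at \(x\) and side lengths equal to their weights.

    Fix \(P = \{p, q\}\) with \(\theta_P > 0\),
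    and let \(W_P\) be the total weight of the segments containing \(p\) or \(q\).
    For a minimizing segment \(a\) of \(P\), put \(f_a(s) = \phi(a(s))\).
    Since \(f_a'' = f_a\) between vertices,
    \begin{equation}\label{eq:jumps}
        \int_a \phi \, ds = f_a'(D^-) - f_a'(0^+) + \sum_{0 < s < D} (f_a'(s^-) - f_a'(s^+)).
    \end{equation}

    Consider an interior vertex \(x\) of \(a\).
    There are two ways around \(Q_x\) between any two of its vertices.
    Hence the jump of \(f_a'\) at \(x\) is at most half the total weight of the edges at \(x\) not tangent to \(a\).
    A segment \(a'\) meeting \(a\) nontangentially at \(x\) contributes at most \(w_{a'}\) to this bound.
    Such a segment has no other point \(y\) in common with \(a\).
    Indeed, \(a\) continues to minimize beyond \(x\),
    so its subsegment from \(y\) to \(x\) is the only shortest path between these points and would lie in \(a'\).
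    In particular, \(a'\) contains neither \(p\) nor \(q\).
    The sum in \eqref{eq:jumps} is consequently at most \(1 - W_P\).

    The polygon \(Q_p\) has perimeter at most \(2 W_P\),
    so it lies in a disk of radius \(W_P / 2\).
    Each \(f_a'(0^+)\) is the inner product of the initial direction of \(a\) with a vertex of \(Q_p\).
    The \(\mu_P\)-average of these directions is zero,
    so we may subtract the center of the disk and obtain \(|\sum_a \mu_{P, a} f_a'(0^+)| \le W_P / 2\).
    The same holds at \(q\).
    Thus \(\sum_a \mu_{P, a} \int_a \phi \, ds \le 1\).

    Equation \eqref{eq:phi} gives \(\int_X \phi = D / 2\) and shows that \(\phi\) is not constant.
    Averaging the last estimate over \(P\) and using the Cauchy--Schwarz inequality, we find
    \begin{equation}\label{eq:minkowski}
        \frac{D^2}{8 \pi (g - 1)} \le 2 \int_X \phi^2 < \int_X (2 \phi^2 + |\nabla \phi|^2) = \sum_a w_a \int_a \phi \, ds \le 1.
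    \end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
    A local minimizer is stationary by Theorem \ref{thm:criterion},
    so Proposition \ref{prp:stationary} applies.
\end{proof}

\section{Distances on a Torus with Cone Points}\label{sec:torus}

From now on, \(N\) is a large integer coprime to \(10\),
and \(b\) is a large even integer with
\begin{equation}\label{eq:range}
    \log N \le b / (\log b)^3.
\end{equation}
Implied constants are absolute,
and \(o(\cdot)\) refers to \(N, b \to \infty\) subject to \eqref{eq:range}.
A Gaussian integer \(z\) is called even or odd according to the parity of \(\re z + \im z\).

Put \(M = 5 N\), and call the regular right-angled hyperbolic \(4 M\)-gon a tile.
Its side length \(\sigma\), inradius \(\rho\) and circumradius \(R\) satisfy
\[
    \cosh \frac{\sigma}{2} = \sqrt{2} \cos \frac{\pi}{4 M},
    \qquad
    \cosh \rho \, \sin \frac{\pi}{2 M} = \cosh \frac{\sigma}{2},
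    \qquad
    \cosh R = \cot \frac{\pi}{4 M}.
\]
We refer to \cite[Chapter 2]{Buser} for all trigonometric formulas.
Define
\[
    \beta \coloneqq 2 \log \cosh \frac{\sigma}{2}, \qquad F(z) \coloneqq \sigma \re z + \beta \im z.
\]
As \(N \to \infty\), we have \(\sigma \to 2 \arccosh \sqrt{2} = 1.762\ldots\) and \(\beta \to \log 2 = 0.693\ldots\).

The quotient of a tile by its rotation of order \(M\) is a right-angled square with one cone point of angle \(2 \pi / M\).
Identify it symmetrically with each unit square of \(\bbC\) centered at a point of \(\Z[i]\).
This makes \(\bbC\) a hyperbolic orbifold \(E\) with cone set \(\Z[i]\).
The sides of the squares form a grid of perpendicular geodesics,
with edges of length \(\sigma\) and vertex set \(\omega + \Z[i]\), where \(\omega \coloneqq (1 + i) / 2\).

On the torus \(B_0 = E / \Z[i]\), each primitive homology class \(w \in \Z[i]\) contains a unique simple closed geodesic \(\gamma_w\) avoiding the cone point (see \cite{DP}).
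For an integer \(k \ge 0\), let \(\|k w\|\) be \(k\) times its length.
The first part of the next lemma follows the argument of McShane--Rivin \cite{MR} for the punctured torus.

\begin{lem}\label{lem:norm}
    The following statements hold.
    \begin{enumerate}
        \item The function \(\|\cdot\|\) extends to a real norm on \(\bbC\), invariant under multiplication by \(i\).
              A closed curve on \(B_0\) of class \(z\) has length at least \(\|z\|\).
              For primitive \(z\), equality holds only for \(\gamma_z\).
        \item For integers \(k \ge 1\), we have \(\cosh(\|k + i\| / 2) = \cosh(k \sigma / 2) \cosh(\sigma / 2)\),
              and hence \(\|k + i\| = F(k + i) + O(e^{- k \sigma})\).
              If \(z \in \Z[i]\) and \(\im z > 0\), then \(\|z\| \ge F(z)\).
        \item For nonzero \(z \in \Z[i]\),
              \[
                  \cosh \frac{d_E(0, z)}{2} \, \sin \frac{\pi}{2 M} \ge \cosh \frac{\|z\|}{2}.
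              \]
              If \(z\) is primitive, then equality holds,
              and the shortest path from \(0\) to \(z\) is unique and is isotopic, relative to \(\Z[i]\), to the straight segment.
    \end{enumerate}
\end{lem}

\begin{proof}
    (1) Take finitely many closed curves of total class \(k w\), with \(w\) primitive.
    Perturb them into general position away from the cone point,
    and resolve all crossings according to the orientations.
    The homologically nontrivial components are then isotopic to \(\pm \gamma_w\) in the punctured torus,
    and there are at least \(k\) of them.
    This proves the length bound and the triangle inequality.
    A curve attaining the bound cannot be shortened.
    It is therefore a geodesic which misses the cone point and has no transverse self-crossing,
    and the equality statement follows.

    (2) Let \(S_1\) and \(S_2\) be the translations of \(\bbH^2\) by \(\sigma\) along the two lifted grid lines through a vertex.
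    Then \(S_1^k S_2\) represents \(\gamma_{k + i}\).
    Since the axes are perpendicular, \(2 |\tr(S_1^k S_2)| = |\tr S_1^k| |\tr S_2|\), which is the stated formula.
    For \(z = x + i y\) with \(y > 0\) and large \(k\), we have \(\|z\| \ge y \|k + i\| - (k y - x) \sigma\).
    Letting \(k \to \infty\) gives \(\|z\| \ge F(z)\).

    (3) Lift a shortest path to a segment \(p p'\) in \(\bbH^2\), of length \(l\).
    Exactly \(M\) elements of the orbifold group of \(B_0\) send \(p\) to \(p'\).
    They have homology class \(z\), so they are hyperbolic.
    They differ by rotations about \(p'\),
    so for one of them, say \(S\), the angle \(\theta\) at \(p'\) between \(p\) and \(S(p')\) is at most \(\pi / M\).
    We have \(|\tr S| = 2 \cosh(l / 2) \sin(\theta / 2)\),
    and the translation length of \(S\) is at least \(\|z\|\) by (1).
    This proves the inequality.

    Let \(z\) be primitive.
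    Cutting \(B_0\) along \(\gamma_z\) gives a cylinder with one cone point.
    The two shortest paths from the cone point to \(\gamma_z\) are the perpendiculars to the two boundary components,
    and they have a common length \(\delta\).
    Let \(\alpha\) be the simple geodesic loop at the cone point separating these components.
    The cylinder consists of four congruent trirectangles with acute angle \(\pi / (2 M)\),
    in which half of \(\alpha\) is opposite to half of \(\gamma_z\).
    The trirectangle formula shows that \(\alpha\) gives equality.
    Being simple, \(\alpha\) is isotopic to the straight loop of class \(z\).

    Conversely, if \(p p'\) gives equality, then the axis of \(S\) projects to \(\gamma_z\) by (1).
    The displacement of a point under \(S\) determines its distance from the axis,
    so \(p\) is at distance \(\delta\) from it.
    The projection of \(p p'\) is thus homotopic in the orbifold to the loop that follows one of the two perpendiculars, goes around \(\gamma_z\), and returns.
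    In both cases the geodesic representative is \(\alpha\).
\end{proof}

We now choose a large torus covering \(B_0\).
Put
\[
    K = \lceil \log b \rceil, \qquad m = 4 K b + 1, \qquad v = m + i b, \qquad h = v + \omega,
\]
and let
\[
    \Lambda \coloneqq (1 + i) h \, \Z[i], \qquad B \coloneqq E / \Lambda.
\]
The vector \(v\) is primitive and odd.
The generator \((1 + i) h = (1 + i) v + i\) of \(\Lambda\) is also an odd Gaussian integer.
The torus \(B\) has \(n = 2 |h|^2 = (2 + o(1)) m^2\) cone points,
and the square with vertices \(\pm h, \pm i h\) is a fundamental domain for \(\Lambda\).

Put \(D \coloneqq d_E(0, v)\).
Writing \(v = (b - 1)(4 K + i) + (4 K + 1 + i)\), we obtain from Lemma \ref{lem:norm}
\begin{equation}\label{eq:D}
    F(v) \le \|v\| \le F(v) + o(1), \qquad D = F(v) + 2 \log \cosh \rho - \beta + o(1).
\end{equation}
In particular, \(D = (\sigma + o(1)) m\) by \eqref{eq:range}.

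\begin{lem}\label{lem:unique}
    Let \(p \in \Z[i]\) and \(u \in \{\pm 1, \pm i\}\).
    The images of \(p\) and \(p + u v\) in \(B\) are at distance \(D\) and are joined by a unique shortest path.
\end{lem}

\begin{proof}
    By symmetry and Lemma \ref{lem:norm}(3),
    it suffices to show that \(\|z\| > \|v\|\) for every \(z \in v + \Lambda\) other than \(v\).
    Write \(z = y h - \omega\), where \(y \neq 1\) is an odd Gaussian integer.
    If \(y\) is a unit, then \(\omega - \bar{y} \omega \in \{1, i, 1 + i\}\), and
    \[
        \|z\| = \|v + \omega - \bar{y} \omega\| \ge F(v) + \beta > \|v\|.
    \]
    Otherwise \(|y| \ge \sqrt{5}\).
    Since \(|y|^2 \|h\| = \|\bar{y} \cdot y h\| \le \sqrt{2} \, |y| \, \|y h\|\),
    we get \(\|z\| \ge \sqrt{5 / 2} \, \|h\| - \sigma > \|v\|\).
\end{proof}

We call these shortest paths the principal arcs of \(B\).

\section{Branched Coverings}\label{sec:coverings}

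We construct many coverings \(X \to B\) with two properties.
First, paths that are nearly shortest connect every sheet to every other sheet.
Second, any two points over the two ends of a principal arc are joined by exactly five of its lifts.

Put \(w = 2 K + i\), \(\nu = \lceil \log M \rceil\) and \(J = \lceil \nu \log(4 n \nu) \rceil\).
Then \(J K = o(b)\) by \eqref{eq:range}.

\begin{lem}\label{lem:labels}
    There is a \(\Lambda\)-periodic labeling \(p \mapsto t_p \in \{1, 4, \ldots, 4^{\nu - 1}\}\) of \(\Z[i]\) which takes all \(\nu\) values on every progression
    \[
        \{p + 2 k u w \mid 0 \le k < J\}, \qquad p \in \Z[i], \quad u \in \{\pm 1, \pm i\}.
    \]
\end{lem}

\begin{proof}
    Label the \(n\) classes independently and uniformly at random.
    The points of a progression are distinct modulo \(\Lambda\),
    so the probability of failure is at most \(4 n \nu (1 - 1 / \nu)^J < 1\).
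\end{proof}

The sheets will be indexed by the ring
\[
    A \coloneqq \Z[i] / ((2 - i) N) \cong \Z / 5 \times \Z / N \times \Z / N,
\]
where the additive isomorphism sends \(x + i y\) to \((x + 2 y, x, y)\).
Let \(\psi(z) = i^{\re z + \im z}\) for \(z \in \Z[i]\).
A fundamental parallelogram for \(\Lambda\), containing cone points \(p_1, \ldots, p_n\) in its interior,
gives a presentation
\[
    \langle s_1, s_2, c_1, \ldots, c_n \mid [s_1, s_2] = c_1 \cdots c_n \rangle
\]
of the fundamental group of the punctured torus.
Here \(s_1\) and \(s_2\) correspond to \(z_1 = (1 + i) h\) and \(z_2 = i z_1\).
Let the generators act on \(A\) by
\[
    s_1(x) = \psi(z_1) x, \qquad s_2(x) = \psi(z_2) x + \tau, \qquad c_j(x) = x + \psi(p_j) t_{p_j}.
\]
The commutator is the translation by a unit multiple of \((\psi(z_1) - 1) \tau\).
Since \(z_1\) is odd, \(\psi(z_1) - 1 = \pm i - 1\) is invertible in \(A\),
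and we can choose \(\tau\) so that the relation holds.
We obtain a branched covering \(X^0 \to B\) of degree \(5 N^2\).
The monodromy of its pullback to \(E\) consists of translations of \(A\).
A loop around \(p \in \Z[i]\) acts by adding \(\pm t_p\) if \(p\) is even,
and by adding \(\pm i t_p\) if \(p\) is odd.

We next modify this covering over a disk.
Let \(\Omega = \{|z| \le m / 10\}\).
Choose a closed topological disk \(\Omega_0 \subset \Omega\) whose interior contains the even Gaussian integers with \(|p| < m / 10\),
and which contains no other cone point.
The number of these points is \(k_0 = (\pi / 200 + o(1)) m^2\).
Take a base point on \(\partial \Omega_0\) and standard loops around these points whose product is the boundary loop.
They act by
\[
    (x_0, x_1, x_2) \mapsto (x_0 + e_j, x_1 + e_j, x_2), \qquad j = 1, \ldots, k_0,
\]
where each \(e_j\) is a power of \(4\) up to sign.
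Replace these permutations by
\begin{equation}\label{eq:modify}
    (x_0, x_1, x_2) \mapsto (x_0 + e_j, \tau_{j, x_2}(x_1), x_2),
\end{equation}
where the \(\tau_{j, x_2}\) are \(N\)-cycles on \(\Z / N\) such that,
for every \(x_2\), the product \(\tau_{1, x_2} \cdots \tau_{k_0, x_2}\) is the translation by \(\sum_j e_j\).
The boundary monodromy is unchanged,
so this covering of \(\Omega_0\) can be glued to the rest of \(X^0\).
Denote the result by \(X \to B\).

All cycles of the monodromy around a cone point have length \(M\).
Hence \(X\) is a smooth closed hyperbolic surface made of \(n N\) tiles.
Lemma \ref{lem:mixing} below implies that it is connected,
and its genus then satisfies
\begin{equation}\label{eq:genus}
    2 g - 2 = n N (5 N - 1), \qquad g = (5 + o(1)) m^2 N^2.
\end{equation}

\begin{dfn}
    A step is a grid path in \(E\) with displacement \(w\), in one of two versions.
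    The first goes \(K\) edges to the right, one edge up, and \(K\) edges to the right.
    The second goes \(K + 1\) edges to the right, one edge up, and \(K - 1\) edges to the right.
    A flight is a concatenation of \(6 J\) steps, and thus has \(2^{6 J}\) versions.
    We also allow a whole flight to be rotated by a multiple of \(\pi / 2\).
    A flight is clear if all its versions stay at Euclidean distance greater than \(2\) from \(\Omega + \Lambda\).
\end{dfn}

A flight has Euclidean diameter \(o(b)\).
It is therefore clear whenever one of its endpoints is at distance at least \(m / 9 - O(K)\) from \(\Lambda\).

\begin{lem}\label{lem:mixing}
    The endpoints of any lift of a step to \(X\) are at distance at most \(F(w) + O(b^{- 2})\).
    Given a clear flight from \(z\) to \(z'\),
    every point of \(X\) over \(z\) is joined to every point over \(z'\) by a lift of some version of the flight.
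    In particular, the fiber over \(z\) has diameter \(o(b)\).
\end{lem}

\begin{proof}
    In \(\bbH^2\), a step consists of a segment of length \(\sigma\) and two perpendicular segments on opposite sides of it.
    Their lengths satisfy \(l + l' = 2 K \sigma\) and \(l, l' \ge (K - 1) \sigma\).
    The distance \(d\) between the endpoints is given by
    \[
        \cosh d = \cosh l \cosh l' \cosh \sigma + \sinh l \sinh l'.
    \]
    Thus \(d \le 2 K \sigma + \beta + O(e^{- 2 K \sigma})\), which proves the first assertion.

    The two versions of a step enclose one cone point.
    Along a flight these points form a progression with the odd difference \(u w\), where \(u\) is a unit.
    They split into three even and three odd progressions of the kind in Lemma \ref{lem:labels}.
    Outside \(\Omega_0 + \Lambda\), the monodromy over \(E\) consists of translations.
    Changing the version of the step at \(p\) therefore adds \(\pm t_p\) or \(\pm i t_p\) to the terminal sheet,
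    independently of the other choices.
    For each \(j < \nu\), select three even points with label \(4^j\).
    Their signed subset sums are four consecutive multiples of \(4^j\).
    Summing over \(j\) gives \(4^\nu \ge M\) consecutive integers.
    In the same way, the odd points give at least \(M\) consecutive multiples of \(i\).
    Together they give every element of \(A\).
    The last assertion follows by traveling along the flight and back.
\end{proof}

\begin{lem}\label{lem:five}
    Let \(\tilde{p}, \tilde{q} \in X\) lie over the two endpoints of a principal arc.
    Then \(d_X(\tilde{p}, \tilde{q}) = D\),
    and exactly five minimizing segments join these points.
    In suitable orthonormal coordinates on the two tangent planes, their vectors \(\bb_a\) are
    \begin{equation}\label{eq:simplex}
        (e^{2 \pi i j / 5}, e^{4 \pi i j / 5}) \in \bbC^2, \qquad j \in \Z / 5.
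    \end{equation}
\end{lem}

\begin{proof}
    The arc is isotopic to the projection of a straight segment \(p q\) in \(\bbC\) of Euclidean length \(|v|\).
    Distinct translates of \(\Omega\) by \(\Lambda\) are at distance at least \(\sqrt{2} |h| - m / 5 > |v|\).
    After translating the segment by \(\Lambda\), we may thus assume that it meets none of them except possibly \(\Omega\).
    Since \(v\) is odd, we may also assume that \(p\) is even and \(q\) is odd.

    Over the complement in \(E\) of the nontrivial translates of \(\Omega_0\),
    the monodromy is generated by translations and the permutations \eqref{eq:modify}.
    It is contained in the group \(H\) of all permutations of the form
    \[
        (x_0, x_1, x_2) \mapsto (x_0 + y_0, \pi_{x_2}(x_1), x_2 + y_2),
    \]
    where \(y_0\) and \(y_2\) are constants and each \(\pi_{x_2}\) is a permutation of \(\Z / N\).
    This group permutes the \(N\) slabs \(\{x_2 = \mathrm{const}\}\) and commutes with translations in \(\Z / 5\).

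    Index the lifts of the arc by \(A\).
    Lifts with a common initial point form a cycle of the monodromy \(c_p\) around \(p\),
    and lifts with a common terminal point form a cycle of the monodromy \(c_q\) around \(q\).
    The permutation \(c_p\) is conjugate in \(H\) to one of the form \eqref{eq:modify}.
    Hence its cycles are the slabs,
    and \(c_p^N\) is the translation by \((\pm N, 0, 0)\).
    The permutation \(c_q\) is conjugate in \(H\) to the translation by \(\pm (2 t_q, 0, t_q)\).
    Hence each of its cycles meets each slab in exactly one coset of \(\Z / 5\),
    and \(c_q^N\) is the translation by \((\pm 2 N, 0, 0)\).

    It follows that exactly five lifts join \(\tilde{p}\) to \(\tilde{q}\).
    The projection to \(B\) preserves lengths,
    so by Lemma \ref{lem:unique} these are precisely the minimizing segments.
    Finally, \(c_p^N\) and \(c_q^N\) act on the directions at \(\tilde{p}\) and \(\tilde{q}\), respectively, as rotations through \(\pm 2 \pi / 5\).
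    Since \(c_p^N = (c_q^N)^{\pm 2}\), we obtain \eqref{eq:simplex}.
\end{proof}

The vectors \eqref{eq:simplex} are the vertices of a regular \(4\)-simplex centered at the origin.

\section{Application of the Criterion}\label{sec:application}

Let \(X\) be any of the surfaces constructed in Section \ref{sec:coverings}.

\begin{prp}\label{prp:pairs}
    We have \(\diam(X) = D\),
    and \(\calL(X)\) consists precisely of the pairs in Lemma \ref{lem:five}.
\end{prp}

\begin{proof}
    Let \(x, y \in X\) lie in tiles with centers \(\tilde{p}\) and \(\tilde{q}\).
    Represent the images of these centers in \(B\) by Gaussian integers \(p\) and \(q = p + z\),
    with \(z\) in the square with vertices \(\pm h, \pm i h\).
    We treat the case in which \(h\) is a nearest vertex to \(z\).
    The other cases are identical after rotating all paths.
    Thus
    \[
        z = s h + t i h, \qquad |t| \le \min\{s, 1 - s\}.
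    \]
    We show that \(d_X(x, y) < D\) unless \(z = v\) and \((x, y) = (\tilde{p}, \tilde{q})\).

    Suppose first that \(|z - h| > b / 2\).
    Since \(h / m \to 1\) and \(\|1 + i\| / \sigma \to \arccosh 2 / \arccosh \sqrt{2} < 1.5\),
    we have \(\|h \pm i h\| \le 1.6 \|h\|\) and \(\|h\| \ge 1.75 |h|\).
    Write \(z = (s - |t|) h + |t| (h \pm i h)\).
    Using \(|z - h| \le \sqrt{2} (1 - s) |h|\), we get
    \[
        \|z\| \le (s + 0.6 |t|) \|h\| \le \|h\| - 0.4 (1 - s) \|h\| \le \|v\| - b / 5.
    \]
    The points \(x\) and \(y\) are within \(\rho + 2 \sigma\) of the fibers over \(p + \omega\) and \(q + \omega\).
    Moreover, \(d_E(p + \omega, q + \omega) \le \|z\| + \sigma\),
    because every homologically nontrivial closed curve on \(B_0\) meets the grid.
    If \(p\) or \(q\) is at Euclidean distance at least \(m / 9\) from \(\Lambda\),
    then one of the two fibers has diameter \(o(b)\) by Lemma \ref{lem:mixing}.
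    By \eqref{eq:D},
    \[
        d_X(x, y) \le 2 \rho + \|z\| + o(b) < D.
    \]
    Otherwise, take a grid vertex \(z_0\) with \(|z_0| = m / 9 + O(1)\).
    Its fiber has diameter \(o(b)\).
    In \(B\), both \(p + \omega\) and \(q + \omega\) are joined to \(z_0\) by grid paths with at most \(2 \sqrt{2} m / 9 + O(1)\) edges.
    Thus
    \[
        d_X(x, y) \le 2 \rho + \frac{4 \sqrt{2}}{9} \sigma m + o(b) < D.
    \]

    Now suppose that \(|z - h| \le b / 2\).
    Put \(p' = p + \omega + K\) and \(q' = q - \omega - K\).
    Then
    \[
        q' - p' = (\im z - 1) w + (\re z - 1 - 2 K \im z).
    \]
    The last parenthesis is nonnegative by the choice of \(m\),
    and \(12 J \le \im z - 1 \le 2 b\).
    We can therefore join \(p'\) to \(q'\) by \(\im z - 1\) steps and one horizontal segment,
    with a flight at each end.
    Since \(z\) is at Euclidean distance at least \(|h| - b / 2\) from \(\Lambda\),
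    one of \(p\) and \(q\) is at distance at least \(m / 3\) from \(\Lambda\).
    The flight at that end is clear.
    Lift the remainder of the path starting from the other end,
    and apply Lemma \ref{lem:mixing} to the clear flight.
    This gives
    \begin{equation}\label{eq:middle}
        d_X(x', y') \le F(q' - p') + o(1) = F(z) - (2 K + 1) \sigma - \beta + o(1)
    \end{equation}
    for all \(x'\) over \(p'\) and all \(y'\) over \(q'\).

    The point \(p'\) lies on the line through the top side of the square centered at \(p\),
    at distance \((K + 1 / 2) \sigma\) from the midpoint of that side.
    The tile at \(\tilde{p}\) has \(M\) sides over this side.
    Hence there are \(M\) geodesic segments leaving \(\tilde{p}\) in equally spaced directions and ending over \(p'\),
    whose common length \(l > R\) satisfies
    \[
        \cosh l = \cosh \rho \cosh((K + 1 / 2) \sigma), \qquad l = \log \cosh \rho + (K + 1 / 2) \sigma + o(1).
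    \]
    Let \(\hat{r} \le R\) be the distance from \(x\) to \(\tilde{p}\) in the tile, and put \(r = \min\{\hat{r}, 1\}\).
    Choose a segment making an angle at most \(\pi / M\) with the direction of \(x\),
    and let \(x'\) be its endpoint.
    Since \(\sinh \hat{r} \le 2 M r\), the law of cosines gives
    \begin{align*}
        \cosh d_X(x, x') &\le \cosh(l - \hat{r}) + 2 \sin^2 \frac{\pi}{2 M} \, \sinh \hat{r} \sinh l\\
                         &\le \cosh(l - r) + \frac{10 r}{M} \sinh l \le \cosh(l - r / 2).
    \end{align*}
    Define \(r'\) and choose \(y'\) in the same way at \(\tilde{q}\).
    Combining these estimates with \eqref{eq:middle} and \eqref{eq:D}, we obtain
    \begin{equation}\label{eq:upper}
        d_X(x, y) \le D + F(z) - F(v) - \frac{r + r'}{2} + o(1).
    \end{equation}

    Write \(h - z = \alpha_1 + i \alpha_2\), where \(\alpha_1, \alpha_2 \in 1 / 2 + \Z\).
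    This vector makes an angle at most \(\pi / 4\) with \(h\),
    whose argument is positive and \(o(1)\).
    Thus \(\alpha_1 > 0\) and \(- \alpha_1 < \alpha_2 \le (1 + o(1)) \alpha_1\).
    If \(\alpha_1 = 1 / 2\), then \(z = v\).
    Otherwise \(F(h - z) \ge 3 (\sigma - \beta) / 2 > 1.59\),
    whereas \(F(h - v) = (\sigma + \beta) / 2 < 1.24\),
    and \eqref{eq:upper} gives \(d_X(x, y) < D\).

    It remains to treat \(z = v\).
    The distance function of \(\bbH^2\) has bounded Hessian where it is at least \(1\).
    If \((x, y)\) has small exponential coordinates \(\zeta\) at \((\tilde{p}, \tilde{q})\),
    the five segments of Lemma \ref{lem:five} therefore give
    \[
        d_X(x, y) \le D + \min_a \langle \bb_a, \zeta \rangle + C \|\zeta\|^2 \le D - \kappa \|\zeta\| + C \|\zeta\|^2,
    \]
    with absolute constants \(C, \kappa > 0\).
    Hence there is an absolute \(r_0 > 0\) such that \(d_X(x, y) < D\) when \(0 < r + r' < r_0\).
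    When \(r + r' \ge r_0\), the same conclusion follows from \eqref{eq:upper}.
\end{proof}

Let \(\Gamma\) be the orbifold group of the quotient of \(E\) by the translations in \(\Z[i]\) and multiplication by \(i\).
It is the \((2, 4, 4 M)\) triangle group,
and \(X\) is uniformized by a subgroup \(\Gamma_X \subset \Gamma\) of finite index.

\begin{prp}\label{prp:minimizer}
    The surface \(X\) is a strict local minimizer.
\end{prp}

\begin{proof}
    By Proposition \ref{prp:pairs} and \eqref{eq:simplex},
    each \(\B(P)\) consists only of the uniform measure \(\mu_P\) on five segments.
    Every lift of a principal arc belongs to exactly one diameter pair.
    Thus \(\sum_P \lambda_{\mu_P} = \frac{1}{5} \sum_a \lambda_a\),
    where \(a\) runs over all lifts of all principal arcs.
    In \(\bbH^2\), these lifts form the \(\Gamma\)-orbit of one segment \(a_0\).
    Hence \(\sum_a \lambda_a(V)\) is a constant multiple of
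    \[
        \int_{a_0} \langle \overline{V} T, T \rangle \, ds,
        \qquad
        \overline{V} \coloneqq \sum_{\gamma \in \Gamma_X \backslash \Gamma} \gamma^* V.
    \]
    The field \(\overline{V}\) corresponds to a \(\Gamma\)-invariant holomorphic quadratic differential.
    Since \(\Gamma\) is a cocompact triangle group, it vanishes.
    Therefore \(\sum_P \lambda_{\mu_P} = 0\),
    and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    We first count the surfaces obtained for fixed \(N\) and \(b\).
    Since \(N\) is odd, \(N\)-cycles and translations of \(\Z / N\) are even permutations.
    Every even permutation of \(N\) letters is a product of two \(N\)-cycles \cite{Bertram}.
    For each \(x_2\), we may thus choose \(k_0 - 2\) of the cycles in \eqref{eq:modify} freely.
    This gives at least \(((N - 1)!)^{N (k_0 - 2)}\) distinct transitive actions on \(A\).
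    At most \((5 N^2)!\) of them have the same stabilizer \(\Gamma_X\) of \(0 \in A\).

    There are only finitely many arithmetic triangle groups up to conjugacy \cite{Takeuchi},
    so \(\Gamma\) is nonarithmetic for large \(N\).
    By Margulis' theorem \cite[Chapter IX]{Margulis},
    its commensurator \(\Gamma'\) in the isometry group of \(\bbH^2\) is discrete.
    The coarea of \(\Gamma'\) is then at least \(\pi / 42\),
    so \([\Gamma' : \Gamma_X] \le 168 (g - 1)\).
    An isometry between two of our surfaces lifts to an element of \(\Gamma'\).
    Hence each isometry class accounts for at most \(168 (g - 1)\) subgroups \(\Gamma_X\).
    The logarithm of the number of isometry classes is therefore at least
    \[
        N (k_0 - 2) \log (N - 1)! - \log (5 N^2)! - \log(168 g) = \left(\frac{\pi}{1000} + o(1)\right) g \log N.
    \]
    By \eqref{eq:D} and \eqref{eq:genus}, we have \(\log(g / D^2) = (2 + o(1)) \log N\).
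    For large \(N\) and \(b\), Propositions \ref{prp:pairs} and \ref{prp:minimizer} thus provide at least \((g / D^2)^{g / 1000}\) nonisometric strict local minimizers of diameter \(D\).

    Given \(G\) and \(L\), choose an even \(b\) for which \(2 m \arccosh \sqrt{2}\) is nearest to \(3 L / 2\).
    Then choose \(N\) coprime to \(10\) for which \(5 m^2 N^2\) is nearest to \(3 G / 2\).
    We have \(b \asymp L / \log L\) and \(N \asymp \sqrt{G} / L\),
    so both are as large as needed when \(c\) is small and \(G_0\) is large.
    The lower bound on \(L\) makes \(b / (\log b)^3\) at least a constant multiple of \(\log G \, \log \log G\),
    which gives \eqref{eq:range}.
    Finally, \(D \in [L, 2 L]\) and \(g \in [G, 2 G]\) by \eqref{eq:D} and \eqref{eq:genus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:retract}]
    If \(X_k \to X\) in \(\T_g\),
    then diameter pairs \(P_k\) of \(X_k\) and measures \(\mu_k \in \B(P_k)\) subconverge to some \(P \in \calL(X)\) and \(\mu \in \B(P)\),
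    and \(\lambda_{\mu_k} \to \lambda_\mu\) along the subsequence.
    Thus \(X \mapsto \mathcal{C}(X)\) is upper semicontinuous.
    At a nonstationary point there is a vector on which every element of \(\mathcal{C}(X)\) is less than \(- 1\),
    and any smooth extension of this vector retains the property nearby.
    A partition of unity gives a mapping class group invariant vector field with this property on the open set of nonstationary surfaces.
    By Proposition \ref{prp:MY}, the diameter decreases at rate at least \(1\) along its flow.

    If \(D \ge \sqrt{8 \pi (g - 1)}\), this open set contains \(\{\diam \ge D\}\) by Proposition \ref{prp:stationary}.
    Sublevel sets of the diameter are compact in moduli space,
    by the collar lemma and Mumford's theorem (see \cite{Buser}).
    Each flow line starting above the level \(D\) therefore reaches it at a finite time,
    and this time is continuous because the diameter decreases strictly.
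    Stopping the flow there gives the retraction.

    For the second assertion, take \(L = c \sqrt{G}\) in Theorem \ref{thm:main}.
    The resulting surfaces are distinct isolated points of \(\{\diam \le D\}\).
\end{proof}

\end{document}
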